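\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ms}{M^{\sharp}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}

\title[Telescoping truncations and Poincar\'e inequalities]{Telescoping truncations and maximal function estimates for Poincar\'e inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
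We give a short proof of the sharp maximal function estimate of Kinnunen, Lehrb\"ack, V\"ah\"akangas and Zhong. A telescoping series of McShane extensions replaces the Whitney covering and the stopping time arguments. The proof also removes the minimality condition from their Keith--Zhong theorem for $\D$-structures.
\end{abstract}

\maketitle

\section{Introduction}

Much of first order analysis on a metric measure space can be developed from a doubling measure and a Poincar\'e inequality; see \cite{BB,He,HKST}. The gradient in such an inequality may be an upper gradient, a Haj{\l}asz gradient, or any other object that obeys a few rules of calculus. The $\D$-structures of Gol'dshtein and Troyanov \cite{GT}, in the form used in \cite{KLVZ}, allow these cases to be treated together.

A theorem of Keith and Zhong \cite{KZ} says that, in a complete doubling space, a $(1,p)$-Poincar\'e inequality with $p>1$ persists for some exponent below $p$. Kinnunen, Lehrb\"ack, V\"ah\"akangas and Zhong traced this phenomenon to an integral estimate for a sharp maximal function, valid for every $\D$-structure in a geodesic space \cite[Theorem 4.3]{KLVZ}. Their method has since been adapted to two-measure inequalities \cite{KKLV} and to capacity density conditions \cite{CV}. Eriksson-Bique \cite{EB} found a different proof of the Keith--Zhong theorem. It works with curves in proper spaces and does not treat $\D$-structures. The purpose of this note is to give a simpler proof of the maximal function estimate, which is contained in Theorem \ref{t.main} below with the same range of parameters and the same dependence of constants.

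The proof in \cite{KLVZ} starts from a Whitney covering and localizes the maximal function to the Whitney balls. The two maximal functions are compared by adapting \cite[Lemma 12.3.1]{HKST}. A stopping time argument then selects balls on which the oscillation is bounded from both sides, and a second selection, by density, is made inside each of them. We need none of these steps. Our local estimate, Lemma \ref{l.local}, holds on \emph{every} admissible ball with large oscillation, so a single use of the $5r$-covering lemma finishes the proof. The local estimate is obtained by truncating the function at all large dyadic levels of its maximal function. Two consecutive truncations have a H\"older continuous difference that vanishes outside a small set, and the norms of these differences decay geometrically.

The ingredients have the following origins. Averaging $k$ truncations is the key idea of \cite{KZ}. Its implementation by McShane extensions, the bound for the gradient of the average, and the final integration over levels follow \cite{KLVZ}. Our estimate for the differences is a variant of Haj{\l}asz's proof of the Sobolev embedding by level sets \cite{Ha}, and summing differences of truncations is familiar from atomic decompositions. What we add is the observation that this estimate can replace the whole localization and stopping procedure. Apart from basic integration theory, the proof quotes only the $5r$-covering lemma and McShane's extension.

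The truncations can equally well be taken along the level sets of any majorant of the maximal function. As an application, Theorem \ref{t.kz} gives self-improvement for all gradients in a $\D$-structure. In \cite[Theorem 5.8]{KLVZ} this was proved under a minimality condition on the gradient, and whether that condition could be dropped was left open there.

\section{Preliminaries}

\subsection{Constants and notation}
We write $C(\ast,\dotsc,\ast)$ for a positive constant that depends only on the listed parameters and may differ between occurrences. Also, $\N=\{1,2,\dotsc\}$ and $0\cdot\infty=0$.

\subsection{Metric spaces}
Throughout, $(X,d)$ is a metric space with at least two points, and $\mu$ is a complete Borel regular measure on $X$ that is positive and finite on balls. A ball $B=B(z,r)$ is open and comes with a center and a radius, and $tB=B(z,tr)$. We assume that $\mu(2B)\le c_\mu\,\mu(B)$ for all balls, where $c_\mu>1$, and we put $s=\log_2c_\mu$. By iteration,
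\begin{equation}\label{e.doubling}
\mu(B(z,R))\le c_\mu\,(R/r)^s\mu(B(z,r))\,,\qquad 0<r\le R\,.
\end{equation}
Such a space is separable. The $5r$-covering lemma \cite[Lemma 1.7]{BB} states that any family of balls with bounded radii has a countable disjoint subfamily $\{B_i\}$ such that the balls $5B_i$ cover the union of the family. We write
\[
f_B=\frac1{\mu(B)}\int_Bf\,d\mu\qquad\text{and}\qquad
\|f\|_{p,B}=\bigg(\frac1{\mu(B)}\int_B|f|^p\,d\mu\bigg)^{1/p}.
\]
Note that $\|f-f_B\|_{p,B}\le2\|f-c\|_{p,B}$ for all $c\in\R$ and $p\ge1$.

\subsection{Geodesic spaces}
We also assume throughout that $X$ is geodesic: any two points $x\ne y$ are the endpoints of a curve of length $d(x,y)$. In particular, every ball has positive diameter. Call $B=B(z,r)$ \emph{reduced} if $r\le2\diam(B)$. If $B$ is not reduced, then lowering its radius to $2\diam(B)$ makes it reduced without changing it as a set.

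The geodesics are used through the following standard construction, which contracts a ball towards one of its points.

\begin{lemma}\label{l.contract}
Let $x\in B=B(z,r)$. There are balls $B_t=B(x_t,tr)$, $0<t\le1$, with $x_1=z$, such that for $0<t\le t'\le1$ we have $d(x_t,x_{t'})\le(t'-t)r$ and
\[
x\in B_t\subset B_{t'}\,,\qquad 2B_t\subset2B\,,\qquad \mu(B_{t'})\le c_\mu^2\,(t'/t)^s\mu(B_t)\,.
\]
\end{lemma}

\begin{proof}
Let $x_t$ be the point at distance $t\,d(x,z)$ from $x$ on a fixed geodesic from $x$ to $z$, with $x_t=z$ if $x=z$. Then $d(x,x_t)<tr$ and $d(x_t,x_{t'})\le(t'-t)r$. The triangle inequality gives the stated inclusions, and also $B_{t'}\subset B(x_t,2t'r)$. Now apply \eqref{e.doubling}.
\end{proof}

\begin{lemma}\label{l.dist}
Let $E$ be a nonempty Borel subset of $B=B(z,r)$. Then
\[
\dist(x,E)\le8r\bigg(\frac{\mu(B\setminus E)}{\mu(B)}\bigg)^{1/s}\qquad\text{for every }x\in B\,.
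\]
\end{lemma}

\begin{proof}
Let $t=\dist(x,E)/(2r)\le1$. We may assume that $t>0$. The ball $B_t$ of Lemma \ref{l.contract} lies in $B\cap B(x,2tr)\subset B\setminus E$. Hence $t^s\mu(B)\le c_\mu^2\,\mu(B\setminus E)$, and $c_\mu^2=4^s$.
\end{proof}

\subsection{H\"older functions}
Let $0<\beta\le1$. A function $u\colon E\to\R$, where $\emptyset\ne E\subset X$, is $\beta$-H\"older with constant $\kappa$ if $|u(x)-u(y)|\le\kappa\,d(x,y)^\beta$ for $x,y\in E$. Its McShane extension
\[
x\mapsto\inf_{y\in E}\big(u(y)+\kappa\,d(x,y)^\beta\big)
\]
agrees with $u$ on $E$ and is $\beta$-H\"older on $X$ with the same constant \cite[pp.~43--44]{He}. The space of $\beta$-H\"older functions on $X$ is denoted by $\Lip_\beta(X)$.

\section{$\D$-structures and the $(p,p)$-Poincar\'e inequality}

The following axioms are those of \cite[Definition 3.1]{KLVZ}.

\begin{definition}
Let $1\le p<\infty$ and $0<\beta\le1$. A \emph{$\D$-structure} with exponents $p$ and $\beta$ assigns to each $u\in\Lip_\beta(X)$ a nonempty family $\D(u)$ of measurable functions $X\to[0,\infty]$. It is required that, for some $K>0$ and $\tau\ge1$, the following hold for all $u,v\in\Lip_\beta(X)$ and $g\in\D(u)$:
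\begin{itemize}
\item[(D1)] $\|u-u_B\|_{1,B}\le K^{1/p}\diam(B)^\beta\|g\|_{p,\tau B}$ for every ball $B$;
\item[(D2)] $|a|g\in\D(au)$ for every $a\in\R$;
\item[(D3)] $g+g'\in\D(u+v)$ for every $g'\in\D(v)$;
\item[(D4)] if $v$ has H\"older constant $\kappa$ and $v=u$ on a Borel set $E$, then $\kappa\one_{X\setminus E}+g\one_E\in\D(v)$.
\end{itemize}
\end{definition}

The main estimate is formulated in terms of the constant $K_{p,p}$ in the next theorem, which is \cite[Theorem 3.3]{KLVZ} and goes back to Haj{\l}asz and Koskela \cite{HK}. Its only role here is to show that such a constant exists. We include a chaining proof for completeness.

\begin{theorem}\label{t.pp}
For every $\D$-structure there is $K_{p,p}=C(\beta,p,c_\mu,\tau)K$ such that
\begin{equation}\label{e.pp}
\|u-u_B\|_{p,B}\le K_{p,p}^{1/p}\diam(B)^\beta\|g\|_{p,B}
\end{equation}
for all balls $B$, all $u\in\Lip_\beta(X)$ and all $g\in\D(u)$.
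\end{theorem}

\begin{proof}
We may assume that $B=B(z,r)$ is reduced. Let $t_i=(1-\frac1{2\tau})^i$ for $i\ge0$. Given $x\in B$, take the balls of Lemma \ref{l.contract} and put $A_i=\frac1{2\tau}B_{t_i}$. Then $A_0$ does not depend on $x$, and $u_{A_i}\to u(x)$ by continuity. Since $A_{i+1}\subset2A_i\subset6A_{i+1}$, condition (D1) on $2A_i$ gives
\[
|u_{A_{i+1}}-u_{A_i}|\le2c_\mu^3K^{1/p}(2t_ir)^\beta\|g\|_{p,B_{t_i}}\,.
\]
Define
\[
f_i(x)=\bigg(\int_{B\cap B(x,2t_ir)}\frac{g(y)^p}{\mu(B(y,2t_ir))}\,d\mu(y)\bigg)^{1/p}.
\]
We have $B_{t_i}\subset B\cap B(x,2t_ir)$, and $B(y,2t_ir)\subset3B_{t_i}$ for $y\in B_{t_i}$. Thus $\|g\|_{p,B_{t_i}}\le c_\mu^{2/p}f_i(x)$, and so
\[
|u(x)-u_{A_0}|\le C(c_\mu)K^{1/p}r^\beta\sum_{i\ge0}t_i^\beta f_i(x)\,.
\]
Tonelli's theorem gives $\|f_i\|_{p,B}\le\|g\|_{p,B}$, and \eqref{e.pp} follows from Minkowski's inequality.
\end{proof}

\section{Estimates for the sharp maximal function}

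\subsection{The main result}
Let $1<p<\infty$ and $0<\beta\le1$. Fix a ball $B_0$, possibly equal to $X$, and let $\mathcal B_0$ consist of the balls $B$ with $2B\subset B_0$. Reducing a ball keeps it in $\mathcal B_0$. For $u\in\Lip_\beta(X)$ put
\[
\osc(u,B)=\frac{\|u-u_B\|_{p,B}}{\diam(B)^\beta}\qquad\text{and}\qquad
\Ms u(x)=\sup_{x\in B\in\mathcal B_0}\osc(u,B)\,,
\]
where $\sup\emptyset=0$. This is the function $M^{\sharp,p}_{\beta,\mathcal B_0}u$ of \cite{KLVZ}. It is bounded by the H\"older constant of $u$, and it is Borel because the sets $\{\Ms u>\lambda\}$ are open.

\begin{theorem}\label{t.main}
Consider a $\D$-structure in a geodesic space $X$ with exponents $1<p<\infty$ and $0<\beta\le1$, and let $K_{p,p}>0$ be any constant for which \eqref{e.pp} holds. Let $k\in\N$, $0\le\varepsilon<p-1$ and $\alpha=\beta p^2/(2(s+\beta p))$. Let $B_0$ be a ball, $u\in\Lip_\beta(X)$ and $g\in\D(u)$. If $G\colon B_0\to[0,\infty)$ is a Borel function with $G\ge\Ms u$ in $B_0$, then
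\begin{equation}\label{e.main}
\begin{split}
\int_{B_0}(\Ms u)^{p-\varepsilon}\,d\mu
&\le C_1\bigg(2^{k(\varepsilon-\alpha)}+\frac{K_{p,p}4^{k\varepsilon}}{k^{p-1}}\bigg)\int_{B_0}G^{p-\varepsilon}\,d\mu\\
&\qquad+C_1C(k,\varepsilon)K_{p,p}\int_{B_0\setminus\{G=0\}}g^pG^{-\varepsilon}\,d\mu\,.
\end{split}
\end{equation}
Here $C_1=C(\beta,p,c_\mu)$, while $C(k,\varepsilon)=(4^{k\varepsilon}-1)/\varepsilon$ for $\varepsilon>0$ and $C(k,0)=k$.
\end{theorem}

The case $G=\Ms u$ is precisely \cite[Theorem 4.3]{KLVZ}. The general case takes no extra work and is used only in \S\ref{s.kz}.

To absorb the first term, take $k>1/(p-1)$ so large that $8C_1(2^{-k\alpha}+K_{p,p}k^{1-p})\le1$, and let $\varepsilon_0=1/k$. For $0\le\varepsilon\le\varepsilon_0$ we have $4^{k\varepsilon}\le4$ and $C(k,\varepsilon)\le3k$, so \eqref{e.main} gives
\begin{equation}\label{e.half}
\int_{B_0}(\Ms u)^{p-\varepsilon}\,d\mu\le\frac12\int_{B_0}G^{p-\varepsilon}\,d\mu+C_2\int_{B_0\setminus\{G=0\}}g^pG^{-\varepsilon}\,d\mu\,,
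\end{equation}
with $C_2=3kC_1K_{p,p}$. Both $\varepsilon_0$ and $C_2$ depend only on $\beta$, $p$, $c_\mu$ and $K_{p,p}$. Since $\Ms u$ is bounded, the choice $G=\Ms u$ recovers \cite[Corollary 4.5]{KLVZ}.

\begin{corollary}
If $0\le\varepsilon\le\varepsilon_0$, then for all balls $B_0$, all $u\in\Lip_\beta(X)$ and all $g\in\D(u)$,
\[
\int_{B_0}(\Ms u)^{p-\varepsilon}\,d\mu\le2C_2\int_{B_0\setminus\{\Ms u=0\}}g^p(\Ms u)^{-\varepsilon}\,d\mu\,.
\]
\end{corollary}

We prove Theorem \ref{t.main} in \S\ref{ss.complete}, after two lemmas. The objects in its statement remain fixed until the end of this section.

\subsection{Auxiliary local results}
The first lemma is a local form of a well-known pointwise inequality; compare \cite[Lemma 3.6]{HKi} and \cite[Lemma 4.12]{KLVZ}.

\begin{lemma}\label{l.holder}
There is $L=C(\beta,c_\mu)$ such that, for all $B\in\mathcal B_0$ and $x,y\in B$,
\[
|u(x)-u(y)|\le L\,d(x,y)^\beta\max\{\Ms u(x),\Ms u(y)\}\,.
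\]
\end{lemma}

\begin{proof}
Suppose first that $x\in A\in\mathcal B_0$, where $A$ has radius $\rho$. Apply Lemma \ref{l.contract} to $A$ and $x$, and let $A^i$ be the ball with $t=2^{-i}$. These balls are nested, contain $x$, belong to $\mathcal B_0$, and satisfy $\mu(A^i)\le c_\mu^3\mu(A^{i+1})$. As $u$ is continuous,
\begin{equation}\label{e.tele}
|u(x)-u_A|\le\sum_{i\ge0}|u_{A^{i+1}}-u_{A^i}|
\le c_\mu^3\sum_{i\ge0}(2^{1-i}\rho)^\beta\osc(u,A^i)\le C(\beta,c_\mu)\rho^\beta\Ms u(x)\,.
\end{equation}
Now let $x\ne y$ be points of $B=B(z,r)\in\mathcal B_0$. If $4d(x,y)>r$, take $A=B$. Otherwise take $A=B(x,2d(x,y))$, so that $2A\subset B(x,r)\subset2B$. In either case $A$ belongs to $\mathcal B_0$, contains $x$ and $y$, and has radius at most $4d(x,y)$. Apply \eqref{e.tele} at both points.
\end{proof}

For the second lemma, put $q=p-2\alpha$ and $\sigma=p-3\alpha/2$. By the definition of $\alpha$,
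\begin{equation}\label{e.exponents}
0<q<\sigma\qquad\text{and}\qquad\frac1q=\frac1p+\frac\beta s\,.
\end{equation}
For $\lambda>0$, define a function on $B_0$ by
\[
H_\lambda=\lambda^{p-\sigma}G^\sigma\one_{\{G>2^k\lambda\}}
+\frac{K_{p,p}}{k^p}\min\{G,4^k\lambda\}^p
+K_{p,p}\,g^p\one_{\{G\le4^k\lambda\}}\,.
\]

\begin{lemma}\label{l.local}
If $B\in\mathcal B_0$ and $\osc(u,B)>\lambda>0$, then
\[
\lambda^p\mu(B)\le C(\beta,p,c_\mu)\int_BH_\lambda\,d\mu\,.
\]
\end{lemma}

\begin{proof}
We may assume that $B$ is reduced. Let $0<\delta<1$ be a number, to be chosen in terms of $\beta$, $p$ and $c_\mu$. If
\begin{equation}\label{e.small}
\int_B(G/\lambda)^\sigma\one_{\{G>2^k\lambda\}}\,d\mu\le\delta\,\mu(B)
\end{equation}
fails, then the first term of $H_\lambda$ gives the claim with constant $1/\delta$. So assume \eqref{e.small}. For $j\ge k$ let
\[
E_j=\{x\in B: G(x)\le2^j\lambda\}\qquad\text{and}\qquad\theta_j=\frac{\mu(B\setminus E_j)}{\mu(B)}\,.
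\]
Chebyshev's inequality gives $\theta_j\le\delta2^{-j\sigma}<1$, so $E_j\ne\emptyset$. By Lemma \ref{l.holder}, the restriction of $u$ to $E_j$ is $\beta$-H\"older with constant $L2^j\lambda$. Let $v_j$ be its McShane extension, and put
\[
h=\frac1k\sum_{j=k}^{2k-1}v_j\,.
\]

We first show that $h$ retains half of the oscillation. The difference $w_j=v_{j+1}-v_j$ vanishes on $E_j$ and is $\beta$-H\"older with constant $3L2^j\lambda$. By Lemma \ref{l.dist}, for $x\in B$,
\[
|w_j(x)|\le3L2^j\lambda\dist(x,E_j)^\beta\le48L2^j\lambda\diam(B)^\beta\,\theta_j^{\beta/s}\,\one_{B\setminus E_j}(x)\,.
\]
Taking norms and using \eqref{e.exponents}, we get
\[
\|w_j\|_{p,B}\le48L2^j\lambda\diam(B)^\beta\,\theta_j^{1/q}\le48L\,\delta^{1/q}\,2^{-j(\sigma/q-1)}\lambda\diam(B)^\beta\,.
\]
Each point of $B$ lies in $E_j$ for all large $j$. Hence $u-v_i=\sum_{j\ge i}w_j$ in $B$ for every $i\ge k$, and therefore $|u-h|\le\sum_{j\ge k}|w_j|$ in $B$. Since $\sigma>q$, we can fix $\delta$, depending only on $\beta$, $p$ and $c_\mu$, such that $48L\delta^{1/q}\sum_{j\ge0}2^{-j(\sigma/q-1)}\le1/4$. Then $\|u-h\|_{p,B}\le\lambda\diam(B)^\beta/4$, and
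\begin{equation}\label{e.osc}
\osc(h,B)\ge\osc(u,B)-\frac{2\|u-h\|_{p,B}}{\diam(B)^\beta}>\frac\lambda2\,.
\end{equation}

Next we apply the Poincar\'e inequality to $h$. By (D2)--(D4),
\[
g_h=\frac1k\sum_{j=k}^{2k-1}\big(L2^j\lambda\one_{X\setminus E_j}+g\one_{E_j}\big)\in\D(h)\,.
\]
At a point $x\in B$, the sum of the numbers $2^j\lambda$ with $k\le j<2k$ and $2^j\lambda<G(x)$ is at most twice the largest of them. Consequently,
\[
g_h\le\frac{2L}k\min\{G,4^k\lambda\}+g\one_{\{G\le4^k\lambda\}}\qquad\text{in }B\,.
\]
Now \eqref{e.osc} and \eqref{e.pp} give
\[
(\lambda/2)^p\mu(B)\le K_{p,p}\int_Bg_h^p\,d\mu\le C(\beta,p,c_\mu)\int_BH_\lambda\,d\mu\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}\label{ss.complete}
If $\varepsilon\ge\alpha$, then \eqref{e.main} holds with any $C_1\ge1$, because $\Ms u\le G$. Assume that $\varepsilon<\alpha$.

For $\lambda>0$, the set $\{\Ms u>\lambda\}$ is the union of the reduced balls $B\in\mathcal B_0$ with $\osc(u,B)>\lambda$. These balls have radii at most $2\diam(B_0)$ and lie in $\{G>\lambda\}$. The $5r$-covering lemma provides a disjoint subfamily $\{B_i\}_{i\ge1}$, possibly finite or empty, and Lemma \ref{l.local} gives
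\[
\lambda^p\mu(\{\Ms u>\lambda\})\le c_\mu^3\sum_i\lambda^p\mu(B_i)\le C(\beta,p,c_\mu)\int_{\{G>\lambda\}}H_\lambda\,d\mu\,.
\]
Integrating against $(p-\varepsilon)\lambda^{-1-\varepsilon}\,d\lambda$ and using Tonelli's theorem, we obtain
\begin{equation}\label{e.tonelli}
\int_{B_0}(\Ms u)^{p-\varepsilon}\,d\mu\le C(\beta,p,c_\mu)\int_{\{G>0\}}\int_0^{G(x)}H_\lambda(x)\,\frac{d\lambda}{\lambda^{1+\varepsilon}}\,d\mu(x)\,.
\end{equation}
It remains to integrate the three terms of $H_\lambda(x)$. Write $m=G(x)>0$. Since $p-\sigma=3\alpha/2$ and $\varepsilon<\alpha$, the first term gives
\[
\int_0^{2^{-k}m}\lambda^{p-\sigma}m^\sigma\,\frac{d\lambda}{\lambda^{1+\varepsilon}}
=\frac{2^{k(\varepsilon-3\alpha/2)}}{3\alpha/2-\varepsilon}\,m^{p-\varepsilon}
\le\frac2\alpha\,2^{k(\varepsilon-\alpha)}m^{p-\varepsilon}\,.
\]
For the second term we split the integral at $4^{-k}m$ and use $p-\varepsilon>1$:
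\[
\int_0^m\min\{m,4^k\lambda\}^p\,\frac{d\lambda}{\lambda^{1+\varepsilon}}
\le\Big(\frac1{p-\varepsilon}+k\log4\Big)4^{k\varepsilon}m^{p-\varepsilon}
\le3k\,4^{k\varepsilon}m^{p-\varepsilon}\,.
\]
For the third term,
\[
\int_{4^{-k}m}^m\frac{d\lambda}{\lambda^{1+\varepsilon}}\le2C(k,\varepsilon)\,m^{-\varepsilon}\,,
\]
where the factor $2>\log4$ is needed only for $\varepsilon=0$. Inserting these three bounds in \eqref{e.tonelli} yields \eqref{e.main}.\qed

\section{Keith--Zhong theorems}\label{s.kz}

The passage from the maximal function estimate to self-improvement in \cite{KLVZ} requires $g$ to be bounded by a multiple of $\Ms u$. With the majorant $G$ at our disposal, this is unnecessary.

\begin{theorem}\label{t.kz}
Consider a $\D$-structure in a geodesic space $X$ with exponents $1<p<\infty$ and $0<\beta\le1$. There are $0<\varepsilon<p-1$ and $C>0$, depending only on $\beta$, $p$, $c_\mu$, $K$ and $\tau$, such that
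\[
\|u-u_B\|_{p,B}\le C\diam(B)^\beta\|g\|_{p-\varepsilon,2B}
\]
for all balls $B$, all $u\in\Lip_\beta(X)$ and all $g\in\D(u)$.
\end{theorem}

\begin{proof}
Take $K_{p,p}$ from Theorem \ref{t.pp}, let $\varepsilon=\varepsilon_0$ be as in \eqref{e.half}, and put $B_0=2B$. We may assume that $g\in L^{p-\varepsilon}(B_0)$. By Borel regularity, $g$ agrees almost everywhere in $B_0$ with a Borel function $\tilde g\colon B_0\to[0,\infty)$. Let $G=\max\{\Ms u,\tilde g\}$. Almost everywhere in $\{G>0\}$,
\[
G^{p-\varepsilon}\le(\Ms u)^{p-\varepsilon}+g^{p-\varepsilon}\qquad\text{and}\qquad g^pG^{-\varepsilon}\le g^{p-\varepsilon}\,.
\]
We substitute these bounds in \eqref{e.half} and absorb the finite integral of $(\Ms u)^{p-\varepsilon}$. Since $B\in\mathcal B_0$, this gives
\[
\mu(B)\osc(u,B)^{p-\varepsilon}\le\int_{B_0}(\Ms u)^{p-\varepsilon}\,d\mu\le(1+2C_2)\int_{2B}g^{p-\varepsilon}\,d\mu\,.
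\]
The doubling condition completes the proof.
\end{proof}

The $p$-weak upper gradients in $L^p_{\mathrm{loc}}(X)$ of Lipschitz functions satisfy (D2)--(D4) with $\beta=1$; see \cite[Corollary 1.39, Lemma 2.19 and Remark 2.28]{BB}. If they also satisfy (D1), then Theorem \ref{t.kz} is the Keith--Zhong theorem in the form of \cite[Theorem 5.7]{KLVZ}. The pointwise comparison of the minimal $p$-weak upper gradient with $\Ms u$ in \cite[Lemma 5.3]{KLVZ} is thus not needed for that result either.

\end{document}
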